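\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\GL}{{\rm GL}}
\newcommand{\SL}{{\rm SL}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\DeclareMathOperator{\Nm}{N}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Ind}{Ind}

\title[Restriction from metaplectic $\GL_2(F)$ to tori]{Restriction from metaplectic $\GL_2(F)$ to tori by a variant of Gelfand's trick}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Branching laws, metaplectic groups, Gelfand's trick, Hilbert symbol}

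\begin{document}

\begin{abstract}
We give a short proof of the theorem of Patel and Prasad on the restriction of an irreducible genuine representation of the metaplectic group $\widetilde{\GL}_2(F)$, for $F$ a non-Archimedean local field, to the inverse image of a maximal torus. The supercuspidal case follows from a variant of Gelfand's trick, with no classification of representations and no comparison with a linear group.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $F$ denote a non-Archimedean local field of characteristic different from $2$, and $p$ its residue characteristic. A character of a maximal torus $E^\times\subset\GL_2(F)$ occurs at most once as a quotient of an irreducible admissible representation of $\GL_2(F)$, and Tunnell \cite{T83} and Saito \cite{Sai93} determined which characters occur. For the twofold metaplectic cover $\widetilde{\GL}_2(F)$, the inverse image $\tilde E^\times$ of the torus is not abelian and multiplicity one fails. Patel and Prasad \cite[Theorem 1.1]{PP18} found the following substitute, of which we give a simpler proof.

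\begin{theorem}\label{main}
Let $E\subset M_2(F)$ be a maximal commutative semisimple subalgebra, and let $\pi$ be an irreducible admissible genuine representation of $\widetilde{\GL}_2(F)$, with central character $\omega:\tilde F^{\times2}\to\C^\times$. In the case where $E$ is a field and $\pi$ is supercuspidal, suppose that $p$ is odd. Then $\pi|_{\tilde E^\times}$ is isomorphic to a direct summand of
\begin{equation}\label{IE}
I_E:=\ind_{\tilde F^{\times2}}^{\tilde E^\times}\omega=\sum_\sigma(\dim\sigma)\,\sigma,
\end{equation}
the sum being over the irreducible representations $\sigma$ of $\tilde E^\times$ on which $\tilde F^{\times2}$ acts by $\omega$. For an irreducible principal series representation $\pi$, we have $\pi|_{\tilde E^\times}\cong I_E$.
\end{theorem}

\begin{remark}
When $E$ is a field, the sum in \eqref{IE} is a direct sum. When $E$ is split it records, as in \cite{PP18}, the multiplicities of quotients: $\dim\Hom_{\tilde E^\times}(I_E,\sigma)=\dim\sigma$. In both cases the theorem gives $\dim\Hom_{\tilde E^\times}(\pi,\sigma)\le\dim\sigma$, with equality for irreducible principal series.
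\end{remark}

The difficult case is that of a supercuspidal $\pi$ and a field $E$, where one must show that the multiplicities are at most $2$. Patel and Prasad use Manderscheid's description \cite{Man84} of the supercuspidal representations of $\widetilde{\SL}_2(F)$ to construct a correspondence with those of $\SL_2(F)$, and so transfer the question to the linear group. We work instead with the convolution algebra of genuine functions invariant under conjugation by $E^\times$. This algebra has an anti-involution $\theta$. If $\theta$ were the identity, Gelfand's trick would give multiplicity one. It is not, and we argue in two steps.
\begin{enumerate}
\item The functions $f$ with $\theta f=-f$ commute with each other. Indeed, they are supported where a certain Hilbert symbol equals $-1$, and this symbol cannot be $-1$ at all three of $x$, $y$ and $xy$.
\item A multiplicity $m>1$ then forces the Lie algebra $\mathfrak{so}_m$ or $\mathfrak{sp}_m$ to be abelian, so that $m=2$.
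\end{enumerate}
For the split torus, one argument with modules over $\C[s,s^{-1}]$ handles every $\pi$. It replaces the separate cases, the Ext groups and the reducibility criterion used in \cite[\S7]{PP18}. Beyond generalities on smooth representations and Hilbert symbols we quote only two results, the Kirillov model and the uniqueness of Whittaker functionals. Both are also used in \cite{PP18}, and we need them only for the split torus.

The paper is arranged as follows. Section 2 fixes the notation and states these two results. Section 3 finds the dimensions of the representations $\sigma$. Sections 4 and 5 treat the principal series and the split torus. Section 6 defines $\theta$ and proves the two identities for Hilbert symbols from which, in Section 7, the supercuspidal case follows.

Several ingredients are borrowed. The results of Sections 3 and 4 are standard or appear in \cite{PP18}, and we reprove them for completeness. Section 5 adapts an argument familiar for $\GL_2(F)$, for which see Waldspurger \cite{Wal80} and, for the homological point of view, \cite{Pra18,CS21}. The map $\theta$ is a form of the involution of M{\oe}glin, Vign\'eras and Waldspurger \cite[Chapitre 4]{MVW87}; see also Kable \cite{Kab99}. Bounding multiplicities by identities in a convolution algebra goes back to Gelfand and to Godement \cite{God52}, and step (2) is an easy case of Amitsur's results \cite{Ami69} on rings with involution. What appears to be new is step (1) and its use here.

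\section{Preliminaries}

Put $G=\GL_2(F)$ and $S=\SL_2(F)$. Let $Z=F^\times$ be the center of $G$, and $B=TU$ the upper triangular subgroup, with $T$ diagonal and $U$ unipotent. We write $(\cdot,\cdot)$ for the quadratic Hilbert symbol of $F$, a non-degenerate symmetric pairing on $F^\times/F^{\times2}$. All representations are smooth and complex.

The metaplectic cover $\tilde G$ is the central extension of $G$ by $\mu_2=\{\pm1\}$ defined by Kubota's cocycle $\beta$, and $\tilde X$ denotes the inverse image of $X\subset G$. We use only that the cover does not split over $S$, and that on $B$
\begin{equation}\label{cocycle}
\beta\left(\begin{pmatrix}a&*\\0&b\end{pmatrix},\begin{pmatrix}c&*\\0&d\end{pmatrix}\right)=(a,d).
\end{equation}
In particular we may regard $P=\left\{\left(\begin{smallmatrix}*&*\\0&1\end{smallmatrix}\right)\right\}$ and $U$ as subgroups of $\tilde G$, and $\tilde T$ normalizes $U$. Functions on $G$ or $Z$, such as $\det$ or a Hilbert symbol, are applied to elements of the cover through the projection.

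The group $G$ acts on $\tilde G$ by conjugation, and the commutator $[x,y]=xyx^{-1}y^{-1}\in\tilde G$ depends only on the images of $x,y$ in $G$. We have
\begin{equation}\label{comm}
[z,x]=(z,\det x)\qquad(z\in Z,\ x\in G),
\end{equation}
because both sides are characters of $G$, hence trivial on $S$, and they agree at $x=\diag(a,1)$ by \eqref{cocycle}. Thus $\tilde Z$ is abelian, its centralizer is the open subgroup $\tilde G_+=\tilde Z\tilde S$ of elements with square determinant, and the center of $\tilde G$ is $\tilde F^{\times2}$.

Fix a genuine character $\omega$ of $\tilde F^{\times2}$. From now on, $\tilde F^{\times2}$ is assumed to act by $\omega$ in the representations under discussion. Let $\Omega$ be the set of characters of $\tilde Z$ extending $\omega$, so that
\[
\ind_{\tilde F^{\times2}}^{\tilde Z}\omega=\bigoplus_{\mu\in\Omega}\mu .
\]
A representation $V$ of a subgroup of $\tilde G$ containing $\tilde Z$ is the direct sum of its eigenspaces $V^\mu$, $\mu\in\Omega$. By \eqref{comm}, an element of determinant $a$ carries $V^\mu$ to $V^{\mu\cdot(\cdot,a)}$. This action of $F^\times/F^{\times2}$ on $\Omega$ is simply transitive.

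Let $\pi$ be an irreducible admissible representation of $\tilde G$ and $\psi$ a non-trivial character of $U$. Write $\pi_U=\pi/\pi(U)$ and $\pi_{U,\psi}$ for the largest quotients of $\pi$ on which $U$ acts trivially and by $\psi$ respectively. The two results we quote are these.
\begin{itemize}
\item[(K)] Sending $v$ to the function $x\mapsto(\text{image of }\pi(x)v\text{ in }\pi_{U,\psi})$ gives an isomorphism of $\tilde T$-modules $\pi(U)\cong\ind_{\tilde Z}^{\tilde T}\pi_{U,\psi}$. See \cite[\S3]{GPS80}. This is the isomorphism $V(U)\cong\ind_U^PV_{U,\psi}$, valid for every smooth representation $V$ of $P$ \cite[\S8.3]{BH06}, applied to $\pi|_P$.
\item[(W)] Each $\mu\in\Omega$ occurs at most once in $\pi_{U,\psi}$ \cite[Theorem 4.1]{GHPS79}.
\end{itemize}

\section{Representations of $\tilde E^\times$}

Let $e\mapsto\bar e$ be the non-trivial automorphism of the $F$-algebra $E$, which may be split. Write $\Nm$ and $\tr$ for the norm and the trace, and $E^1$ for the group of elements of norm $1$.

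\begin{lemma}\label{dim}
An irreducible representation $\sigma$ of $\tilde E^\times$ restricts to $\tilde Z$ as a sum of $[\Nm E^\times:F^{\times2}]$ distinct characters. In particular, $\sigma|_{\tilde Z}=\bigoplus_{\mu\in\Omega}\mu$ if $E$ is split, and $\dim\sigma=2$ if $E$ is a field and $p$ is odd.
\end{lemma}

\begin{proof}
The commutator is a bimultiplicative map $E^\times\times E^\times\to\mu_2$, so lifts of squares are central in $\tilde E^\times$. By Hilbert's Theorem 90, an element of $E^1$ has the form $e/\bar e=e^2/\Nm e$. As $\tilde Z$ is abelian, it follows that $\tilde E^\times\cap\tilde G_+=\tilde Z\tilde E^1$ is abelian. Since $\sigma$ is irreducible, its non-zero eigenspaces $\sigma^\mu$ form one orbit under $\Nm E^\times/F^{\times2}$, and each is irreducible under its stabilizer $\tilde Z\tilde E^1$, hence is a line. Finally, $\Nm E^\times$ has index $1$ or $2$ in $F^\times$ according as $E$ is split or not, and $[F^\times:F^{\times2}]=4$ for $p$ odd.
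\end{proof}

Frobenius reciprocity gives $\dim\Hom_{\tilde E^\times}(I_E,\sigma)=\dim\sigma$, which is the equality in \eqref{IE}. If $E$ is a field, then $\tilde E^\times/\tilde F^{\times2}$ is compact, so our representations of $\tilde E^\times$ are semisimple. Such a representation is a direct summand of $I_E$ exactly when each $\sigma$ occurs in it at most $\dim\sigma$ times.

\section{Restriction of principal series}

A principal series representation is one of the form $\Pi=\Ind_{\tilde B}^{\tilde G}\tau$, with $\tau$ an irreducible representation of $\tilde T=\tilde B/U$.

\begin{lemma}\label{ps}
The space $\Pi_U$ is finite dimensional, and $\dim\Pi_{U,\psi}=|\Omega|$. If $E$ is a field, then $\Pi|_{\tilde E^\times}\cong I_E$.
\end{lemma}

\begin{proof}
By Lemma \ref{dim}, $\tau|_{\tilde Z}\cong\ind_{\tilde F^{\times2}}^{\tilde Z}\omega$, which has dimension $|\Omega|$. The Bruhat decomposition gives an exact sequence of $U$-modules
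\[
0\to C_c^\infty(U)\otimes\tau\to\Pi\to\tau\to0,
\]
with $U$ acting trivially on $\tau$. The first two claims follow by exactness of the Jacquet functors. If $E$ is a field, then $G=BE^\times$ and $B\cap E^\times=Z$, so $\Pi|_{\tilde E^\times}\cong\ind_{\tilde Z}^{\tilde E^\times}(\tau|_{\tilde Z})\cong I_E$.
\end{proof}

An irreducible $\pi$ is supercuspidal when $\pi_U=0$. Otherwise the finitely generated $\tilde T$-module $\pi_U$ has an irreducible quotient, and $\pi$ embeds in a principal series by Frobenius reciprocity. We obtain the following.

\begin{corollary}\label{nonsc}
Theorem \ref{main} holds if $E$ is a field and $\pi$ is not supercuspidal. Moreover, $\pi_U$ is finite dimensional for every irreducible admissible $\pi$.
\end{corollary}

\section{Restriction to the split torus}

\begin{proposition}\label{split}
For every irreducible admissible genuine representation $\pi$ of $\tilde G$,
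\[
\pi|_{\tilde T}\cong\ind_{\tilde Z}^{\tilde T}\pi_{U,\psi}.
\]
\end{proposition}

\begin{proof}
By (K), we must show that $\pi$ and $\pi(U)$ are abstractly isomorphic as $\tilde T$-modules. Fix $\mu\in\Omega$. As $\tilde T$ permutes $\Omega$ transitively, a representation $V$ of $\tilde T$ is induced from the representation $V^\mu$ of the abelian group $\tilde T\cap\tilde G_+$. This group is $C\times s^{\Z}$, where $s$ is a lift of $\diag(\varpi,\varpi^{-1})$ for a uniformizer $\varpi$, and $C$ is the inverse image of $Z\cdot\{\diag(u,u^{-1}):|u|=1\}$. Since $C/\tilde Z$ is compact, $V^\mu$ is the direct sum of the eigenspaces $V^\eta$, for the characters $\eta$ of $C$ extending $\mu$. So it is enough to show that $\pi^\eta\cong\pi(U)^\eta$ as modules over the principal ideal domain $R=\C[s,s^{-1}]$.

The module $\pi(U)^\eta$ is finitely generated. Indeed, in the model (K) an $\eta$-eigenfunction supported on one coset of the open subgroup $C$ is determined by a single value, which lies in the finite dimensional space $\pi_{U,\psi}$, and $s^{\Z}$ has finitely many orbits on $\tilde T/C$. Also $\pi^\eta/\pi(U)^\eta\subset\pi_U$ is finite dimensional. Hence $\pi^\eta$ and $\pi(U)^\eta$ are finitely generated of the same rank, and it remains to see that they are torsion-free.

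If not, $s$ has an eigenvector $v$ in $\pi$. The stabilizer of the line $\C v$ is open and contains $s$ and $\mu_2$. Conjugating by powers of $s$, we find that it contains the lifts of all upper and lower unipotent matrices, hence all of $\tilde S$. So $\tilde S$ acts on $\C v$ by a genuine character $\chi$. As $S$ is perfect, $\chi^2=1$, and $\ker\chi$ splits the cover over $S$. This is a contradiction.
\end{proof}

\begin{corollary}\label{splitcor}
Theorem \ref{main} holds if $E$ is split.
\end{corollary}

\begin{proof}
After conjugation, $E^\times=T$. By (W), $\pi_{U,\psi}$ is a direct summand of $\ind_{\tilde F^{\times2}}^{\tilde Z}\omega$. By Lemma \ref{ps}, it is the whole of it if $\pi$ is a principal series. Now induce to $\tilde T$.
\end{proof}

\begin{remark}
The proposition gives $\dim\Hom_{\tilde T}(\pi,\sigma)=\dim\pi_{U,\psi}$ for all $\pi$ and $\sigma$. This includes the case $\sigma=\pi_U$, left undecided at the end of \S7 in the arXiv version of \cite{PP18}.
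\end{remark}

\section{An anti-involution of $\tilde G_+$}

Let $E=F(\delta)$ be a field, with $\delta^2=D\in F^\times$. Identify the $E$-module $F^2$ with $E$, and let $j\in G$ be the map $e\mapsto\bar e$. Then $j^2=1$, $\det j=-1$, $je=\bar ej$ and $M_2(F)=E\oplus Ej$. The matrix $a+bj$ has trace $\tr a$, adjugate $\bar a-bj$ and determinant $\Nm a-\Nm b$. Define
\[
\theta(zg)=z\cdot jg^{-1}j^{-1}\qquad(z\in\tilde Z,\ g\in\tilde S).
\]
This is well defined: a lift $w$ of the matrix $-1$ has $w^2=(-1,-1)=[w,j]$ by \eqref{cocycle} and \eqref{comm}, so $jw^{-1}j^{-1}=w$. As $\tilde Z$ is central in $\tilde G_+$, the map $\theta$ is an anti-automorphism of $\tilde G_+$ with $\theta^2=1$. It fixes $\mu_2$, and since $e$ and $\bar e$ act alike on $\tilde Z$ by \eqref{comm},
\begin{equation}\label{normalizes}
\theta(exe^{-1})=\bar e\,\theta(x)\,\bar e^{-1}\qquad(e\in E^\times,\ x\in\tilde G_+).
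\end{equation}

For $g=a+bj\in S$, put
\[
q(g)=\Nm(\delta b)=D(1-\Nm a),\qquad t(g)=\det(1+g)=2+\tr a.
\]
Both functions are invariant under $g\mapsto g^{-1}$. Call $g$, or a lift of $g$, \emph{generic} if $q(g)t(g)\ne0$. The generic elements form a dense open subset of $\tilde S$.

\begin{lemma}\label{sign}
Let $x=z\tilde g$, where $z\in\tilde Z$ and $\tilde g$ is a lift of a generic $g\in S$. Then $\theta(x)$ is conjugate under $E^\times$ to $\epsilon x$, where $\epsilon=(q(g),\,z\,t(g))\in\mu_2$.
\end{lemma}

\begin{proof}
Write $g=a+bj$, and put $e=\delta b$, $h=ej$ and $k=1+g$, all of which lie in $G$. Then $h^2=\Nm e=q(g)$. Conjugation by $h$ sends $a$ to $\bar a$ and $bj$ to $-bj$, hence $g$ to $g^{-1}$ and $k$ to $g^{-1}k$. Therefore $[k,h]\in\tilde G$ is a lift of $g$, so $[k,h]=\pm\tilde g$. By \eqref{comm},
\[
\tilde g\cdot h\tilde gh^{-1}=[k,h]\cdot h[k,h]h^{-1}=[k,h^2]=(q(g),t(g)).
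\]
Consequently
\[
e\,\theta(x)\,e^{-1}=eze^{-1}\cdot h\tilde g^{-1}h^{-1}=(z,q(g))\,(q(g),t(g))\,x. \qedhere
\]
\end{proof}

The next lemma is the main point. It is a statement about $\SL_2(F)$ alone.

\begin{lemma}\label{triple}
Let $g_1,g_2,g_3\in S$ be generic, with $g_1g_2g_3=1$. If the three numbers $q(g_i)$ lie in one square class $nF^{\times2}$, then $(n,\,t(g_1)t(g_2)t(g_3))=1$.
\end{lemma}

\begin{proof}
Write $g_i=a_i+b_ij$ and $t_i=t(g_i)$, and put $c=Dn$. By hypothesis $\Nm a_i=1-cy_i^2$ with $y_i\in F^\times$. Changing the sign of $y_1$ if necessary, we may assume that $y=y_1+y_2+y_3\neq0$.

The $E$-component of the equation $g_1g_2=g_3^{-1}$ reads $\bar a_3-a_1a_2=b_1\bar b_2$. Put $a=a_1a_2a_3$. Taking norms, we get
\[
\Nm a_3-\tr a+\Nm a_1\Nm a_2=(\Nm a_1-1)(\Nm a_2-1),
\]
that is, $\tr a=2-c(y_1^2+y_2^2+y_3^2)$.

Consider the commutative algebra $E[\gamma]/(\gamma^2-c)$. It has an automorphism $u\mapsto\bar u$ which changes the sign of $\delta$ only, and an automorphism $u\mapsto u'$ which changes the sign of $\gamma$ only. Put $w_i=1+y_i\gamma$ and $w=w_1w_2w_3$. Then $w+w'=2+2c(y_1y_2+y_1y_3+y_2y_3)$, so
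\begin{equation}\label{traces}
(w+w')-(a+\bar a)=cy^2.
\end{equation}
Since $w_iw_i'=a_i\bar a_i$ and $w_i+w_i'+a_i+\bar a_i=t_i$, the elements $u_i=a_i+w_i$ satisfy $u_i\bar u_i=t_iw_i$ and $u_iu_i'=t_ia_i$. Put $t=t_1t_2t_3$, and write $u=u_1u_2u_3=r_0+r_1\delta+r_2\gamma+r_3\delta\gamma$ with $r_i\in F$. Then
\begin{align*}
tw&=u\bar u=(r_0+r_2\gamma)^2-D(r_1+r_3\gamma)^2,\\
ta&=uu'=(r_0+r_1\delta)^2-c(r_2+r_3\delta)^2.
\end{align*}
Substituting in \eqref{traces} gives $tcy^2=4(cr_2^2-Dr_1^2)$, or
\[
ty^2=(2r_2)^2-n(2r_1/n)^2.
\]
As $y\neq0$, this says that $(n,t)=1$.
\end{proof}

\section{Restriction of supercuspidal representations to a non-split torus}

In this section $E$ is a field and $p$ is odd. Let $\A$ be the convolution algebra of the functions $f\in C_c^\infty(\tilde G)$ such that
\[
f(\epsilon x)=\epsilon f(x),\qquad f(exe^{-1})=f(x)\qquad(\epsilon\in\mu_2,\ e\in E^\times).
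\]
Taking $e\in Z$ and using \eqref{comm}, we see that these functions vanish outside $\tilde G_+$. The involution $\theta$ preserves the Haar measure of the unimodular group $\tilde G_+$. So by \eqref{normalizes}, $\theta f:=f\circ\theta$ defines a $\C$-linear anti-involution of $\A$. An element $f$ with $\theta f=-f$ is called \emph{skew}.

\begin{proposition}\label{skew}
Any two skew elements of $\A$ commute.
\end{proposition}

\begin{proof}
If $f_1$ and $f_2$ are skew, so is $f_3=f_1*f_2-f_2*f_1$. Suppose that $f_3\ne0$. After exchanging $f_1$ and $f_2$ if necessary, we can find $x_1,x_2\in\tilde G_+$ for which $f_1(x_1)$, $f_2(x_2)$ and $f_3(x_1x_2)$ are all non-zero. Write $x_i=z_ig_i$ with $z_i\in\tilde Z$ and $g_i\in\tilde S$. The functions are locally constant, so by moving $g_1$ and then $g_2$ slightly we may assume that $g_1$, $g_2$ and $g_3=(g_1g_2)^{-1}$ are generic.

In the notation of Lemma \ref{sign}, a skew $f$ satisfies $-f(x)=f(\theta x)=\epsilon f(x)$, so $\epsilon=-1$ if $f(x)\neq0$. Hence
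\[
(q(g_1),\,z_1t(g_1))=(q(g_2),\,z_2t(g_2))=(q(g_3),\,z_1z_2t(g_3))=-1.
\]
In particular no $q(g_i)$ is a square. But the $q(g_i)$ are norms from $E$, and $[\Nm E^\times:F^{\times2}]=2$ because $p$ is odd. So they lie in one square class $nF^{\times2}$. Multiplying the three symbols gives $(n,\,t(g_1)t(g_2)t(g_3))=-1$, contrary to Lemma \ref{triple}.
\end{proof}

\begin{lemma}\label{algebra}
Let $A$ be a $\C$-algebra with a $\C$-linear anti-involution $\theta$ whose skew elements commute. If $\rho:A\to M_m(\C)$ is a surjective homomorphism, then $m\le2$.
\end{lemma}

\begin{proof}
Let $J=\ker\rho$. The ideal $\rho(\theta J)$ is either $M_m(\C)$ or $0$. In the first case the skew elements $\theta x-x$, $x\in J$, map onto $M_m(\C)$, which is therefore commutative. In the second case $\theta$ descends to an anti-involution of $M_m(\C)$. By the Skolem--Noether theorem this is the adjoint for a non-degenerate symmetric or alternating form, so its skew elements make up $\mathfrak{so}_m(\C)$ or $\mathfrak{sp}_m(\C)$. A skew element $\rho(x)$ is the image of the skew element $(x-\theta x)/2$, so this Lie algebra is abelian. Hence $m\le2$.
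\end{proof}

\begin{proposition}\label{two}
Let $\pi$ be an irreducible admissible genuine representation of $\tilde G$. Then every irreducible representation $\sigma$ of $\tilde E^\times$ occurs at most twice in $\pi$.
\end{proposition}

\begin{proof}
The group $E^\times$ acts on $\tilde G$ through the compact group $E^\times/F^{\times2}$, so it normalizes arbitrarily small compact open subgroups $K\subset\tilde G_+$. Replacing $K$ by $K\cap\theta K$, we may also assume that $\theta K=K$. As $\pi$ is the directed union of the $\tilde E^\times$-stable spaces $\pi^K$, it suffices to bound the multiplicity $m$ of $\sigma$ in each non-zero $\pi^K$.

The space $\pi^K$ is a finite dimensional simple module over $C_c^\infty(K\backslash\tilde G/K)$. By Burnside's theorem, every endomorphism $\phi$ of $\pi^K$ is $\pi(f)$ for some $f$ in this algebra. If $\phi$ commutes with $\tilde E^\times$, we may replace $f$ by its genuine part, and then average it under conjugation by $E^\times/F^{\times2}$, without changing $\pi(f)$. Thus the $K$-bi-invariant functions in $\A$, which form a $\theta$-stable subalgebra, map onto $\End_{\tilde E^\times}(\pi^K)$. The latter algebra has $M_m(\C)$ as a direct factor. By Proposition \ref{skew} and Lemma \ref{algebra}, $m\le2$.
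\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Corollaries \ref{nonsc} and \ref{splitcor}, only the case of a supercuspidal $\pi$ and a field $E$ remains. There $p$ is odd, so $\dim\sigma=2$ for every $\sigma$ by Lemma \ref{dim}, and Proposition \ref{two} shows that $\pi|_{\tilde E^\times}$ is a direct summand of $I_E$.
\end{proof}

\begin{remark}
The hypothesis on $p$ enters only through the equality $[\Nm E^\times:F^{\times2}]=2$. For $p=2$ there are several classes of non-square norms, and the argument does not decide the case that the theorem excludes.
\end{remark}

\end{document}
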